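\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\title{Gaussian fluctuations of height functions on arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study integer-valued and real-valued gradient models on a finite tree, pinned to zero at the leaves. Let $R$ be the effective resistance between the root and the leaves, and let $\sigma^2$ be the variance of a single free step. For every even convex potential, and for a large class of monotone non-convex ones, we prove that the height at the root has variance $\sigma^2R+O(1)$ and satisfies a local central limit theorem with the optimal error. Both estimates are uniform over all trees. In particular, each of these models is localized on transient trees and delocalized on recurrent trees. A counterexample shows that monotonicity of the potential cannot be dropped.

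Heller and Spinka determined the variance up to constant factors for homomorphisms and integer-valued Lipschitz functions. Our results make their bounds sharp, and settle their question about real-valued Lipschitz functions on recurrent trees.
\end{abstract}

\tableofcontents

\section{Introduction}

A gradient model weighs a height function on a graph according to its increments along the edges. For the Gaussian free field, the variance of a height is exactly an effective resistance. This paper shows that on trees the same identity holds up to a bounded additive error for a wide class of models, including those with hard constraints.

Let $\Gamma$ be $\RR$, $\delta\ZZ$ or $\delta(\ZZ+\frac12)$, where $\delta>0$. A \textbf{step law} is an even probability density or mass function $q=e^{-U}$ on $\Gamma$, other than the point mass at zero. The potential $U$ may take the value $\infty$. Given a finite rooted tree $(T,v^*)$, we sample a height function $\phi$, vanishing on the leaves, with weight
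\[
\prod_{(u,v)\in E(T)}q\bigl(\phi(u)-\phi(v)\bigr).
\]
When $\Gamma=\delta(\ZZ+\frac12)$, the depths of all leaves are required to have the same parity. The uniform laws on $\{-1,1\}$, on $\{-M,\dots,M\}$ and on $[-1,1]$ give random homomorphisms, integer-valued $M$-Lipschitz functions and real-valued Lipschitz functions.

We call $q$ \textbf{monotone} if $U$ is nondecreasing on $\Gamma\cap[0,\infty)$. We call it \textbf{admissible} if, in addition, $U(x)-cx$ is eventually nondecreasing for some $c>0$ and, when $\Gamma=\RR$, $U$ is Lipschitz near zero. Every convex potential is admissible, and so is every monotone lattice step law with finite support.

Now let $T$ be an infinite locally finite rooted tree without leaves. For a finite connected set $\Lambda\ni v^*$, consider the model on the tree formed by $\Lambda$ and its neighbours. The model is \emph{localized} if the laws of $\phi(v^*)$ are tight as $\Lambda$ varies. It is \emph{delocalized} if $|\phi(v^*)|\to\infty$ in probability whenever $\Lambda\uparrow T$.

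\begin{theorem}\label{thm:dichotomy}
For every admissible step law, the model on $T$ is localized when $T$ is transient and delocalized when $T$ is recurrent.
\end{theorem}

Our main result identifies the law of the root height. To track constants, let $\sigma^2$ be the variance of $q$ and let $K\ge2$. We call a monotone $q$ \textbf{$K$-admissible} if, after rescaling so that $\sigma=1$,
\begin{itemize}
\item[(Q1)] $\delta\le K$ and $q\le K\delta$ (when $\Gamma=\RR$, simply $q\le K$);
\item[(Q2)] $q(x')\le e^{-(x'-x)/K}q(x)$ for $K\le x\le x'$ in $\Gamma$;
\item[(Q3)] $q(x')\ge e^{-K(x'-x)}q(x)$ for $0\le x\le x'\le1/K$ in $\Gamma$.
\end{itemize}
Each admissible law is $K$-admissible for some $K$.

\begin{theorem}\label{thm:main}
Let $q$ be $K$-admissible with variance $\sigma^2$. Let $(T,v^*)$ be a finite rooted tree, and let $R$ be the effective resistance between $v^*$ and the leaves. The following hold, with constants depending only on $K$.
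\begin{itemize}
\item[(a)] $\bigl|\var\phi(v^*)-\sigma^2R\bigr|\le C\sigma^2$.
\item[(b)] If $R\ge C$, then for every $|x|\le c\sigma R$ in the lattice of root heights,
\[
\PP(\phi(v^*)=x)=\frac{\delta}{\sqrt{2\pi\sigma^2R}}\exp\left(-\frac{x^2}{2\sigma^2R}+O\Bigl(\frac1R+\frac{x^4}{\sigma^4R^3}\Bigr)\right).
\]
When $\Gamma=\RR$, the same formula without the factor $\delta$ holds for the density, almost everywhere.
\item[(c)] $\PP(|\phi(v^*)|\ge\sigma r)\le C\exp\bigl(-cr^2/(R+1+r)\bigr)$ for all $r\ge0$.
\end{itemize}
\end{theorem}

The three uniform laws above are $2$-admissible, which gives the following.

\begin{corollary}\label{cor:models}
With absolute implied constants,
\[
\var\phi(v^*)=\begin{cases}
R+O(1)&\text{for homomorphisms},\\
\frac13M(M+1)R+O(M^2)&\text{for integer-valued $M$-Lipschitz functions},\\
\frac13R+O(1)&\text{for real-valued $1$-Lipschitz functions}.
\end{cases}
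\]
\end{corollary}

The error in (a) is optimal. For homomorphisms on a path the variance is exactly $R$. On two paths of length $n$ joined at the root it is $n^2/(2n-1)=R+\frac14+o(1)$. Both error terms in (b) already occur on a path whenever the fourth cumulant of $q$ is nonzero.

Symmetry alone does not suffice, even for bounded steps.

\begin{theorem}\label{thm:counter}
There are a finitely supported step law on $\ZZ$, a transient locally finite tree and an exhaustion of it along which $|\phi(v^*)|\to\infty$ in probability.
\end{theorem}

\subsection{Background and discussion}

Localization on regular trees is due to Benjamini, H\"aggstr\"om and Mossel \cite{BHM} for homomorphisms, and to Peled, Samotij and Yehudayoff \cite{PSY} for Lipschitz functions. Lammers and Toninelli \cite{LT} treated homomorphisms on trees of minimum degree three.

The closest work is that of Heller and Spinka \cite{HS}, who proved Theorem~\ref{thm:dichotomy} for homomorphisms and integer-valued Lipschitz functions. For homomorphisms on even trees they showed that $\lfloor R/(4e^4\sqrt\pi)\rfloor\le\var\phi(v^*)\le4R$. For $M$-Lipschitz functions and large $R$, their lower and upper bounds have orders $R/M$ and $M^2R$. They also proved that real-valued Lipschitz functions localize on transient trees, and left the recurrent case open. Their tail bounds are subgaussian at all scales. Part (c) cannot be, since it includes steps with exponential tails.

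Central limit theorems were known for special trees: for homomorphisms on starlike trees \cite{BHM}, and, by recent work of Aru and Blanc \cite{AB}, on supercritical Bienaym\'e trees with sparse random pinning. The latter result allows every symmetric finitely supported step law, so it is not contained in ours. The localization half of the phase transition in \cite{AB} was available for uniform steps. Theorem~\ref{thm:main}(a), with the resistance estimate of \cite{AB}, extends it to all admissible steps.

On general transient graphs, Sellke \cite{Sel} proved localization of real-valued models with $U'(x)\ge\min(\eps x,(3+\eps)/x)$ for $x>0$. This condition allows polynomial tails but excludes potentials that are flat near zero. The dichotomy itself fails beyond trees \cite[Section 5]{HS}.

We do not treat monotone step laws with tails heavier than exponential, except that delocalization holds for all monotone lattice laws (Remark~\ref{rem:heavy}). We do not know whether a finite fourth moment suffices for (a).

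\subsection{Proof outline}

Let $f_T$ denote the law of the root height. As in \cite{BHM,PSY,LT,HS}, we propagate inequalities for $f_T$ from the leaves to the root, and as in \cite{HS} we match their parameters to the series and parallel laws. The quantity we propagate is the \emph{slope} $-(\log f_T)'$, rather than the log-curvature used in \cite{LT,HS}. One-sided bounds on the slope are linear conditions on $f_T$, and they do not require log-concavity.

Take $\sigma=1$. Slopes add when trees are joined at their roots. When an edge is added above the root, the slope evolves approximately by the viscous Burgers equation, of which $x/R$ is an exact solution. We use the classical method of sub- and supersolutions, which we call barriers. We first bound the slope by $x/R$ up to constant factors, and then trap it between two barriers of the form
\[
x/t+\beta(x/t)^3\pm\text{(small corrections)}.
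\]
Treating the cubic term as an error would lose a factor $\log R$ in (a), so we track $\beta$. Adding an edge increases $t-3\beta$ by one, up to a summable error. Joining trees creates an error proportional to the fraction of the current that branches off, and such errors remain bounded on every tree.

\paragraph{Organization.}
Sections~\ref{sec:loc} and~\ref{sec:deloc} prove the rough slope bounds, which give localization and delocalization. Section~\ref{sec:sharp} proves Theorem~\ref{thm:main} for lattice models, and Section~\ref{sec:real} passes to real heights. Section~\ref{sec:counter} contains the counterexample.

\section{Localization on transient trees}\label{sec:loc}

In Sections~\ref{sec:loc}--\ref{sec:sharp}, $q$ is a $K$-admissible lattice law with $\sigma=1$, and $\eta$ has law $q$. Constants depend only on $K$, and in particular are uniform as $\delta\to0$. By (Q1), (Q2) and the Paley--Zygmund inequality,
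\begin{equation}\label{eq:q}
q(x')\le e^{2-(x'-x)/K}q(x)\quad(0\le x\le x'),\qquad q(x)\le C\delta e^{-|x|/K},\qquad\PP(\eta\ge\tfrac12)\ge c.
\end{equation}

\subsection{Tree recursion}

The trivial tree has $f_T=\1_{\{0\}}$ and $R=0$. Every other finite rooted tree is obtained from smaller ones by one of two operations.
\begin{itemize}
\item \emph{Extension} adds a new root above the old one. It maps $(f,R)$ to $(q*f,R+1)$.
\item \emph{Merging} identifies the roots of several nontrivial trees. The result has $f\propto\prod_if_i$ and $1/R=\sum_i1/R_i$.
\end{itemize}
Our inductions are over these operations. Each root law lives on a lattice $H$, equal to $\delta\ZZ$ or $\delta(\ZZ+\frac12)$. We call a function \emph{unimodal} if it is even and nonincreasing in $|x|$. The next lemma is the classical reflection argument for such functions; see \cite{CP} for reflection methods for monotone potentials.

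\begin{lemma}\label{lem:reflect}
If $k$ is unimodal, and $u$ is odd and nonnegative on the positive half-line, then $k*u\ge0$ on the positive half-line. In particular, all root laws are unimodal.
\end{lemma}

\begin{proof}
We have $(k*u)(x)=\sum_{y>0}u(y)\bigl(k(x-y)-k(x+y)\bigr)$. Taking $u=f(\cdot-\delta/2)-f(\cdot+\delta/2)$ shows that extension preserves unimodality. Merging clearly does too.
\end{proof}

\subsection{Slopes}

\begin{definition}
Let $f:H\to[0,\infty)$ be even and let $\ell$ be a function on an interval $I\subseteq[0,\infty)$. We write \emph{$s_f\ge\ell$ on $I$} if
\[
f(x+\delta)\le f(x)\exp\Bigl(-\int_x^{x+\delta}\ell\Bigr)\qquad\text{whenever }x,x+\delta\in H\cap I.
\]
We write $s_f\le\ell$ on $I$ if the reverse inequality holds.
\end{definition}

Slope bounds add under merging. Under extension we have a comparison principle, valid away from the origin. Set $A_0=4K$.

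\begin{proposition}\label{prop:compare}
There is $\eps_0=\eps_0(K)\in(0,\frac1{4K}]$ with the following property. Let $F:H\to(0,\infty)$ be even with $|\log F(y+\delta)-\log F(y)|\le\eps_0\delta$. Let $f\ge0$ be even and bounded, with $f/F$ monotone on $H\cap[0,\infty)$. Then $(q*f)/(q*F)$ is monotone in the same direction on $(H+\Gamma)\cap[A_0,\infty)$.
\end{proposition}

\begin{proof}
The ratio $f/F$ is a constant plus a nonnegative combination of the functions $\1_{|y|\le r}$, or else of the functions $1-\1_{|y|\le r}$, with $0\le r\in H$. So it suffices to treat $f=F\1_{|y|\le r}$. Fix $x\ge A_0$ and put
\[
\lambda=\frac{(q*F)(x+\delta)}{(q*F)(x)},\qquad b(y)=q(x-y)\bigl(\lambda F(y)-F(y+\delta)\bigr).
\]
Then $|\log\lambda|\le\eps_0\delta$ and $\sum_yb(y)=0$. We must show that the following is nonnegative:
\begin{equation}\label{eq:compare}
\lambda(q*f)(x)-(q*f)(x+\delta)=F(r)\bigl(\lambda q(x-r)-q(x+r+\delta)\bigr)+\sum_{-r\le y<r}b(y).
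\end{equation}
We have $q(x+r+\delta)\le e^{-(\min(x,r)+\delta)/K}q(x-r)$. This follows from (Q2) if $|x-r|\ge K$, and otherwise from \eqref{eq:q}, as then $\min(x,r)\ge3K$. So the first term in \eqref{eq:compare} is at least $c\min(1,r)F(r)q(x-r)$.

For the second term, note that $|b(y)|\le C\eps_0\delta\,q(x-y)F(r)e^{\eps_0||y|-r|}$. If $r\le x$, then $q(x-y)\le Ce^{-(r-y)/K}q(x-r)$ for $y<r$, and there are $2r/\delta$ summands. If $r>x$, then $r>1$ and we sum over the complementary range instead, where $q(x-y)\le Ce^{-(|y|-r)/K}q(x-r)$. In both cases the sum has absolute value at most $C\eps_0\min(1,r)F(r)q(x-r)$. Now take $\eps_0$ small.
\end{proof}

We apply this with $F(x)=\exp(-\int_0^x\ell)$ for an odd function $\ell$ on $\RR$ with $|\ell|\le\eps_0$. Then $q*F$ is defined on all of $\RR$, and almost everywhere
\begin{equation}\label{eq:m}
m(x):=-(\log q*F)'(x)=\frac{\EE\bigl[\ell(x+\eta)\,e^{-\int_x^{x+\eta}\ell}\bigr]}{\EE\bigl[e^{-\int_x^{x+\eta}\ell}\bigr]}.
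\end{equation}
We refer to the reweighting of $\eta$ in \eqref{eq:m} as \emph{tilting}.

\subsection{Proof of localization}

Let $A=5K$, and define
\[
u(x)=\operatorname{sign}(x)(|x|-A)_+,\qquad\rho_\tau(z)=\frac z{\tau+|z|},\qquad\ell_\tau=\eps_0\,\rho_\tau\circ u.
\]

\begin{theorem}\label{thm:lower}
There is $C_0$ such that every root law $f$ satisfies $s_f\ge\ell_\tau$ on $[0,\infty)$, where $\tau=C_0(R+1)$.
\end{theorem}

\begin{proof}
The trivial tree is immediate. For $z\ge0$, the quantity $z/(C_0(R+1)+z)$ is a concave function of $1/R$ vanishing at zero. It is therefore subadditive, which handles merging.

For extension, define $F$ and $m$ from $\ell=\ell_\tau$. On $[0,A]$ the desired bound is just unimodality. Since $A\ge A_0+\delta$, Proposition~\ref{prop:compare} reduces the rest to showing that $m\ge\ell_{\tau+C_0}$ on $[A_0,\infty)$.

\emph{Case 1: $A_0\le x\le A$.} We need $\EE[(\ell F)(x+\eta)]\ge0$. The negative terms come from points $y=x+\eta<-A$. Match each such $y$ injectively with the point $y'=x+\eta'$ of $x+\Gamma$ in $[|y|,|y|+\delta)$. Then $|\eta|\ge\eta'+2x-\delta$ and $\eta'>0$, so $q(\eta)\le e^{-5}q(\eta')$ by \eqref{eq:q}. Also $(\ell F)(y')\ge e^{-1}|(\ell F)(y)|$. The positive terms thus dominate.

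\emph{Case 2: $x=A+z$ with $z\ge0$.} We have $|\rho_\tau''(w)|\le2(\tau+|w|)^{-2}$, and $\tau+z\le(\tau+|w|)(1+|w-z|)$. Hence
\[
\rho_\tau(u(x+\eta))\ge\rho_\tau(z)+\rho_\tau'(z)\bigl(u(x+\eta)-z\bigr)-\frac{(1+|\eta|)^4}{(\tau+z)^2}.
\]
Since $|\int_x^{x+\eta}\ell|\le\eps_0|\eta|\min\bigl(1,\frac{z+|\eta|}{\tau+z}\bigr)$, tilting changes the mean of $u(x+\eta)-z$ by $O(\frac{1+z}{\tau+z})$. Using $\rho_\tau'(z)\le1/(\tau+z)$, we get
\[
\frac{m(x)}{\eps_0}\ge\rho_\tau(z)+\rho_\tau'(z)\Delta(z)-\frac{C(1+z)}{(\tau+z)^2},
\]
where $\Delta(z)=\EE u(x+\eta)-z=\EE(\eta-z)_+-\EE(\eta-z-2A)_+\ge0$. For $z\le\frac14$ we have $\Delta(z)\ge c$, so the middle term absorbs the last one when $\tau\ge C_0$ is large. For $z\ge\frac14$, the last term is absorbed by
\[
\rho_\tau(z)-\rho_{\tau+C_0}(z)\ge\frac{C_0z}{2(\tau+z)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c) for lattice models]
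With $F$ as above, $f/F$ is nonincreasing in $|x|$. So $|\phi(v^*)|$ is stochastically dominated by $|Y|$, where $Y$ has law proportional to $F$ on $H$. The bound follows from $F(x)\le Ce^{-cx^2/(\tau+|x|)}$ and $\delta\sum_HF\ge c\sqrt\tau$.
\end{proof}

On a transient tree the resistances to the boundary are bounded (see \cite[Chapter 2]{LP}), so this gives localization.

\section{Delocalization on recurrent trees}\label{sec:deloc}

\subsection{A linear inequality}

For $h>0$ with $2h\in\delta\ZZ$, write
\[
\bar f(x)=f(x-h)+f(x+h),\qquad\nabla f(x)=f(x-h)-f(x+h),\qquad Sf=\overline{xf}=x\bar f-h\nabla f.
\]
If $f$ is even, then $\nabla f$ and $Sf$ are odd. Since $x(q*f)=(xq)*f+q*(xf)$, we have
\begin{equation}\label{eq:S}
S(q*f)=(Sq)*f+q*(Sf),\qquad\nabla(q*f)=(\nabla q)*f=q*(\nabla f).
\end{equation}

\begin{lemma}\label{lem:h}
There are $h\in[c,C]$ and $c_0\ge c$ such that $Sq\ge c_0\nabla q$ on the positive half-line.
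\end{lemma}

\begin{proof}
If $\delta\le\frac1{6K}$, choose $h\in[\frac1{6K},\frac1{3K}]$. For $x\ge2h$ we have $Sq(x)\ge(x-h)q(x-h)\ge h\nabla q(x)$. For $0<x<2h$, (Q3) gives $\nabla q\le\tanh(Kx)\bar q\le x\bar q/(2h)$, and again $Sq\ge h\nabla q$.

If $\delta>\frac1{6K}$, choose $h=\delta/2$. For $x>h$ we have $x-h\ge h$ and argue as before. The only other point is $x=h$, when $\Gamma=\delta\ZZ$. There $Sq(h)=\delta q(\delta)\ge c$ by \eqref{eq:q}, while $\nabla q\le1$.
\end{proof}

\subsection{Proof of delocalization}

\begin{theorem}\label{thm:linear}
Every root law satisfies $x\bar f(x)\ge c_0R\,\nabla f(x)$ for $x>0$.
\end{theorem}

\begin{proof}
This is clear for the trivial tree. The inequality is equivalent to $Sf\ge(c_0R-h)\nabla f$. For $g=q*f$, \eqref{eq:S} gives
\[
Sg-(c_0(R+1)-h)\nabla g=q*\bigl(Sf-(c_0R-h)\nabla f\bigr)+f*(Sq-c_0\nabla q).
\]
Both terms are nonnegative on the positive half-line by Lemma~\ref{lem:reflect}. For merging, at points where $\bar f>0$ the inequality reads
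\[
\tanh\Bigl(\frac12\log\frac{f(x-h)}{f(x+h)}\Bigr)\le\frac x{c_0R},
\]
and $\tanh$ is subadditive on $[0,\infty]$.
\end{proof}

As $R\to\infty$, it follows that $f(x+h)/f(x-h)\to1$ for each fixed $x$. By unimodality $\max f\to0$, which is delocalization on recurrent trees.

\begin{remark}\label{rem:heavy}
For any fixed monotone lattice law, the inequality of Lemma~\ref{lem:h} holds with $h=\delta/2$ and some $c_0>0$. So delocalization holds with no assumption on the tails.
\end{remark}

We shall need the bound at the scale $\delta$, which may be much smaller than $h$.

\begin{corollary}\label{cor:upper}
If $R\ge C$, then $s_f\le C(1+x)/R$ on $[0,cR]$.
\end{corollary}

\begin{proof}
The root law is proportional to a product of extensions $q*f_i$, with $R_i\ge R-1$ and $\sum_i1/R_i\le2/R$. So it suffices to prove the bound for $g=q*f$, where $f$ has large resistance $R$. Theorem~\ref{thm:linear} gives
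\begin{equation}\label{eq:block}
f(y)-f(y+2h)\le\frac{2(y+h)}{c_0R}f(y),\qquad y\ge0.
\end{equation}
Let $0\le x\le cR$ with $c$ small. There is $x'\in H\cap[x,x+C]$ with $g(x+\delta)\ge f(x')/2$. By \eqref{eq:block}, $f(y+2h)\ge e^{-h/K}f(y)$ for $0\le y\le x'$. Iterating, and using unimodality for $y>x'$, we obtain $f(y)\le Ce^{|x-y|/(2K)}g(x+\delta)$ for all $y\ge0$. Next,
\[
g(x)-g(x+\delta)\le\sum_{y\ge0}q(x-y)\bigl(f(y)-f(y+\delta)\bigr).
\]
Split the sum into blocks $[y_k,y_k+2h)$ and telescope within each block. By \eqref{eq:q} and \eqref{eq:block}, it is at most
\[
\frac{C\delta}R\sum_ke^{-|x-y_k|/K}(y_k+h)f(y_k)\le\frac{C\delta(1+x)}R\,g(x+\delta).\qedhere
\]
\end{proof}

\section{Gaussian asymptotics}\label{sec:sharp}

In this section we prove the following sharp slope estimate and deduce Theorem~\ref{thm:main} for lattice models.

\begin{theorem}\label{thm:slope}
If $R\ge C$, then on $[0,cR]$,
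\[
\frac xR-C\Bigl(\frac{1+x}{R^2}+\frac{x^3}{R^3}\Bigr)\le s_f\le\frac xR+C\Bigl(\frac{1+x}{R^2}+\frac{x^3}{R^3}\Bigr).
\]
\end{theorem}

\subsection{Barriers}

By Theorem~\ref{thm:lower} and Corollary~\ref{cor:upper}, we may fix $B\ge2$ such that for $R\ge B$,
\begin{equation}\label{eq:rough}
\frac{x-A}{BR}\le s_f\le\frac{B(1+x)}R\qquad\text{on }[0,R/B].
\end{equation}
Let $L=4B^2$ and $\kappa=\EE\eta^4-3$, and put $\psi(\lambda)=\log\EE e^{\lambda\eta}=\lambda^2/2+\kappa\lambda^4/24+O(\lambda^6)$. We treat upper and lower barriers together: the top sign in $\pm$ or $\mp$ always refers to the upper barrier. For a small $y_1>0$ and $|\beta|\le|\kappa|/6$, define
\[
G_\beta(y)=y\bigl(1+(y/y_1)^4\bigr)^{\pm1/4}+\beta y^3.
\]

\begin{lemma}\label{lem:G}
We can choose $y_1=y_1(K)\le1/(4LB^2)$ such that the following holds. For $G=G_\beta$, $\xi=\beta+\kappa/6$ and $0\le y\le4Ly_1$, we have $|\beta|y^2\le1/L$, $|G(y)|\le\eps_0/4$, $G'(y)\ge c$ and
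\begin{equation}\label{eq:G}
\pm\Bigl(G'(y)\bigl(\psi'(G(y))-y\bigr)-\xi y^3\Bigr)\ge cy^5.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=y/y_1\le4L$. The constants in this proof do not depend on $y_1$. We have $G_0'\ge c$ and $\pm(G_0(y)-y)\ge cyz^4$. Also $G'=G_0'+O(y^2)$, and both $G(y)/y$ and $G'(y)$ are bounded and equal to $1+O(z^4+y^2)$. Since $\psi'(G)=G+\kappa G^3/6+O(G^5)$, the expression in the large parentheses equals
\[
G'(y)\bigl(G_0(y)-y\bigr)+O\bigl(y^3(z^4+y^2)\bigr).
\]
The error is $O(y_1^2\cdot yz^4)$, so all the assertions hold for small $y_1$.
\end{proof}

We now regard $y_1$ as fixed. Let $R_0$ be large, and put $J=2ABR_0$. Until $R_0$ is fixed, constants do not depend on it. Let $\chi$ be the odd function with
\[
\chi(x)=2-\frac1{1+x}\qquad(x>0).
\]
Its strict concavity will compensate for the failure of Proposition~\ref{prop:compare} near the origin.

\begin{definition}
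Consider a tree with root law $f$ and resistance $R\ge R_0$. Let $R/B\le t\le BR$ and $|\beta|\le|\kappa|/6$, and put
\[
a=1/t,\qquad\ell(x)=G_\beta(ax)\pm Ja^2\chi(x).
\]
We call $(t,\beta)$ an \emph{upper barrier} if $s_f\le\ell$ on $[0,4Ly_1t]$, and a \emph{lower barrier} if $s_f\ge\ell$ there.
\end{definition}

This interval is contained in $[0,R/B]$, so \eqref{eq:rough} applies on it. Note also that $Ja^2\le Ca$. Barriers behave as follows under the two operations.

\begin{proposition}\label{prop:merge}
Suppose that trees with barriers $(t_i,\beta_i)$ of the same type merge into a tree with $R\ge R_0$. Define $1/t=\sum_i1/t_i$, $\theta_i=t/t_i$ and $\beta=\sum_i\theta_i^3\beta_i$. Then $(t,\beta)$ is a barrier of that type for the merged tree.
\end{proposition}

\begin{proof}
The bounds on $t$ and $\beta$ are inherited, and $t\le t_i$. It remains to see that $\pm(\ell-\sum_i\ell_i)\ge0$. The cubic terms cancel. Since $\pm G_0(y)/y$ is increasing, $\pm(G_0(y)-\sum_iG_0(\theta_iy))\ge0$. Finally, $a^2\ge\sum_ia_i^2$.
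\end{proof}

\begin{proposition}\label{prop:extend}
The following holds if $R_0$ is large enough. Let $(t,\beta)$ be a barrier for a tree, and put $\xi=\beta+\kappa/6$ and $\mu=R_0a^{5/4}$. Then
\[
\tilde t=t+1-3a\xi\mp\mu,\qquad\tilde\beta=\beta-a\xi
\]
is a barrier of the same type for its extension.
\end{proposition}

We postpone the proof to Section~\ref{sec:extend} and first derive the main estimates.

\subsection{Proof of the Gaussian asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Fix $R_0$ as in Proposition~\ref{prop:extend}. We show by induction that, for a large constant $N$, every tree with $R\ge R_0$ has a barrier of each type for which $e:=t-3\beta-R$ satisfies
\begin{equation}\label{eq:e}
|e|\le N\bigl(2-(R_0/R)^{1/4}\bigr).
\end{equation}
Then $t=R+O(1)$. Since $G_\beta(y)=y+O(y^3)$, the theorem follows.

If $R_0\le R<R_0+1$, take $\beta=0$, with $t=R/B$ for the upper barrier and $t=BR$ for the lower one. Here $Ja^2\ge Aa$ and $\chi\ge1$ on $(0,\infty)$, so \eqref{eq:rough} shows that these are barriers. Inequality \eqref{eq:e} holds if $N\ge B(R_0+1)$.

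A tree with $R\ge R_0+1$ arises by extension or merging from smaller trees, all of resistance at least $R_0$. Under extension, Proposition~\ref{prop:extend} gives $\tilde e=e\mp\mu$ with $\mu\le R_0(B/R)^{5/4}$. The right side of \eqref{eq:e} increases by at least $cNR_0^{1/4}R^{-5/4}$, which exceeds $\mu$ for large $N$.

Under merging, use Proposition~\ref{prop:merge}, and put $\vartheta_i=R/R_i$ and $\omega=\sum_i\theta_i(1-\vartheta_i)$. The two parallel laws give the identity $t-R=\sum_i\theta_i\vartheta_i(t_i-R_i)$. Hence
\[
e=\sum_i\theta_i\vartheta_ie_i+3\sum_i\theta_i(\vartheta_i-\theta_i^2)\beta_i.
\]
Since $\theta_j\le B^2\vartheta_j$ for all $j$, we have $1-\theta_i\le B^2(1-\vartheta_i)$. So $|\vartheta_i-\theta_i^2|\le C(1-\vartheta_i)$, and the last sum is $O(\omega)$. Put $r=(R_0/R)^{1/4}\le1$. Using $\vartheta^{5/4}\ge1-\frac54(1-\vartheta)$, we find
\[
|e|\le N\sum_i\theta_i\vartheta_i\bigl(2-r\vartheta_i^{1/4}\bigr)+C\omega\le N\bigl(2-r-\tfrac34\omega\bigr)+C\omega.
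\]
This gives \eqref{eq:e} for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a),(b) for lattice models]
For bounded $R$, (a) follows from (c). For large $R$, summing the bounds of Theorem~\ref{thm:slope} gives a number $Z>0$ such that
\[
f(x)=Z\exp\Bigl(-\frac{x^2}{2R}+O\Bigl(\frac1R+\frac{x^4}{R^3}\Bigr)\Bigr),\qquad|x|\le cR.
\]
After decreasing $c$, this implies $|f(x)/Z-e^{-x^2/2R}|\le C(R^{-1}+x^4R^{-3})e^{-x^2/4R}$ in the same range. By (c), the region $|x|>cR$ contributes $O(e^{-c'R})$ to the total mass and to the second moment. By Poisson summation, $\delta\sum_Hx^ke^{-x^2/2R}$ equals the corresponding integral up to $O(e^{-c'R})$, for $k=0,2$. Therefore $Z=\delta(2\pi R)^{-1/2}(1+O(1/R))$ and $\sum_xx^2f(x)=R(1+O(1/R))$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:slope} also describes a critical regime. Suppose that $R\to r\in(0,\infty)$, while the smallest resistance of a branch at the root tends to infinity. Applying the theorem to each branch and using (c), we see that the root law converges to the discrete Gaussian proportional to $e^{-x^2/2r}$ on $H$. Aru and Blanc \cite{AB} observed this for homomorphisms on starlike trees and asked how general it is.
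\end{remark}

\subsection{Proof of Proposition~\ref{prop:extend}}\label{sec:extend}

Let $g=q*f$, $G=G_\beta$, $j=Ja^2$ and $X=4Ly_1t$. Let $\tilde a=1/\tilde t$, and let $\tilde\ell$ be the function associated with $(\tilde t,\tilde\beta)$. Since $a\le B/R_0$, both $a$ and $\mu$ are small. Thus $\tilde t-t\in[\frac12,2]$, and $\tilde\beta=(1-a)\beta-a\kappa/6$. So the required bounds on $\tilde t$ and $\tilde\beta$ hold.

For $Ly_1\le y\le4Ly_1$ we have $G_{\tilde\beta}(y)\ge3B^2y$ in the upper case, and $G_{\tilde\beta}(y)\le y/(2B^2)$ in the lower case. Hence, on $[Ly_1\tilde t,4Ly_1\tilde t\,]$, the required slope bound follows from \eqref{eq:rough} for $g$. It remains to prove it on $[0,X/2]$.

Let $X'$ be the largest point of $H\cap[0,X]$, and define
\[
f^\circ(x)=f(\min(|x|,X')),\qquad F(x)=\exp\Bigl(-\int_0^{\min(|x|,X')}\ell\Bigr),\qquad m=-(\log q*F)'.
\]
Then $\pm f^\circ/F$ is nondecreasing on $H\cap[0,\infty)$, and $|\ell|\le\eps_0$ on $[0,X]$.

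\begin{claim}\label{cl:reduce}
For $x,x+\delta\in(H+\Gamma)\cap[0,X/2]$,
\[
\pm\Bigl(\log\frac{g(x)}{g(x+\delta)}-\int_x^{x+\delta}m\Bigr)\le C\delta\bigl(a^2\1_{x<A_0}+e^{-c/a}\bigr).
\]
\end{claim}

\begin{claim}\label{cl:gain}
For almost every $x\in[0,X/2]$, we have $\pm(\tilde\ell(x)-m(x))\ge cR_0a^2(1+x)^{-3}$.
\end{claim}

For large $R_0$, the gain in Claim~\ref{cl:gain} exceeds the loss in Claim~\ref{cl:reduce}, since $1+x\le C/a$. So the two claims prove the proposition.

\begin{proof}[Proof of Claim~\ref{cl:reduce}]
Let $g^\circ=q*f^\circ$. The function $f^\circ-f$ vanishes on $[-X',X']$, and its supremum and total variation are at most $2f(X')$. Also $g\ge f(X')/2$ on $[0,X/2]$. By \eqref{eq:q}, on this interval $g^\circ-g$ is $O(e^{-c/a}g)$ and its increments are $O(\delta e^{-c/a}g)$. The increments of $g$ are $O(\delta g)$ by \eqref{eq:rough}. So replacing $g$ by $g^\circ$ changes the left side of the claim by $O(\delta e^{-c/a})$. For $x\ge A_0$ we now apply Proposition~\ref{prop:compare}.

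Let $x<A_0$, and let $k$ be either $f^\circ/\max f$ or $F$. For $z\in H+\delta/2$, put
\[
d_k(z)=\log\frac{k(z-\delta/2)}{k(z+\delta/2)}.
\]
By \eqref{eq:rough} and the definition of $\ell$, we have $|d_k(z)|\le C\delta\min(1,a(1+|z|))$ and $|k(y)-1|\le Ca(1+|y|)^2e^{\eps_0|y|}$. Consequently
\[
k(z-\delta/2)-k(z+\delta/2)=d_k(z)+O\bigl(\delta a^2(1+|z|)^3e^{\eps_0|z|}\bigr).
\]
Convolving with $q$, and using $(q*k)(x)=1+O(a)$, gives
\[
\log\frac{(q*k)(x)}{(q*k)(x+\delta)}=(q*d_k)(x+\delta/2)+O(\delta a^2).
\]
The function $\pm(d_F-d_{f^\circ})$ is odd and nonnegative on the positive half-line. Lemma~\ref{lem:reflect} completes the proof.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:gain}]
Modify $G$ outside $[-4Ly_1,4Ly_1]$ so that it is smooth and odd on $\RR$, with $|G|\le\eps_0/2$ and bounded derivatives. Up to an error $O(e^{-c/a})$, $m(x)$ is given by \eqref{eq:m} with the untruncated function $\ell(x)=G(ax)\pm j\chi(x)$. Write $y=ax$.

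\emph{Step 1: the smooth part.} Without the term $j\chi$, formula \eqref{eq:m} becomes
\[
m_0(y,a)=\frac{\EE\bigl[G(y+a\eta)\,e^{-\int_0^\eta G(y+as)\,ds}\bigr]}{\EE\bigl[e^{-\int_0^\eta G(y+as)\,ds}\bigr]}.
\]
This is odd in $y$ and smooth in $(y,a)$, with bounded derivatives. We expand in $a$. Below, $G,G',G''$ are evaluated at $y$, and $\EE_G$ denotes expectation under the weight $e^{-G\eta}$. We get
\[
m_0=G+aG'\,\EE_G\eta+\frac{a^2}2\Bigl(G''\,\EE_G\eta^2-(G')^2\operatorname{Cov}_G(\eta,\eta^2)\Bigr)+O(a^3y),
\]
where the factor $y$ in the remainder comes from oddness. Here $\EE_G\eta=-\psi'(G)$, $\operatorname{Cov}_G(\eta,\eta^2)=-(\kappa+2)y+O(y^3)$ and $G''=6\beta y+O(y^3)$. As $3\beta+(\kappa+2)/2=1+3\xi$, this gives
\[
m_0=G-aG'\psi'(G)+(1+3\xi)a^2y+O(a^2y^3+a^3y).
\]
On the other hand, $\tilde a/a=1-a+(1+3\xi)a^2\pm a\mu+O(a^3+a^2\mu)$, so
\[
G_{\tilde\beta}(\tilde ax)=G-ayG'+(1+3\xi)a^2y\pm a\mu yG'-a\xi y^3+O(a^2y^3+a^3y+a^2\mu y).
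\]
The terms in $a^2y$ cancel on subtracting. By Lemma~\ref{lem:G},
\[
\pm\bigl(G_{\tilde\beta}(\tilde ax)-m_0\bigr)\ge cay^5+ca\mu y-C(a^2y^3+a^3y+a^2\mu y).
\]
Now $Ca^2y^3\le cay^5+C'a^3y$, and $a^2/\mu\le a^{3/4}$. For large $R_0$ we conclude that
\begin{equation}\label{eq:smooth}
\pm\bigl(G_{\tilde\beta}(\tilde ax)-m_0\bigr)\ge ca\mu y=cR_0a^{13/4}x.
\end{equation}

\emph{Step 2: the term $j\chi$.} Adding $\pm j\chi$ to the tilt changes the mean of $G(y+a\eta)-G(y)=O(a|\eta|)$ by $O(aj)$. Since $j\le Ca$, the density of the full tilt is $1+O(a(1+x)(1+|\eta|)^2e^{\eps_0|\eta|})$. Moreover $|\chi(x+\eta)-\chi(x)|\le C(1+|\eta|)/(1+x)$. So tilting changes the mean of $\chi(x+\eta)$ by $O(a)$. Altogether,
\begin{equation}\label{eq:kink}
m(x)=m_0\pm j\,\EE\chi(x+\eta)+O(aj).
\end{equation}
For $0\le w<x$,
\[
2\chi(x)-\chi(x+w)-\chi(x-w)=\frac{2w^2}{(1+x)((1+x)^2-w^2)}\ge\frac{2w^2}{(1+x)^3}.
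\]
For $w>x>0$ the left side is at least $1$. By symmetry of $\eta$ and \eqref{eq:q}, it follows that
\begin{equation}\label{eq:concave}
\chi(x)-\EE\chi(x+\eta)\ge c(1+x)^{-3}\qquad\text{for }0<x\notin\Gamma.
\end{equation}

\emph{Step 3: conclusion.} We have $J\tilde a^2=j+O(aj)$ and $j=2ABR_0a^2$. Combining \eqref{eq:smooth}, \eqref{eq:kink} and \eqref{eq:concave},
\[
\pm(\tilde\ell-m)\ge R_0a^2\bigl(ca^{5/4}x+c(1+x)^{-3}-Ca\bigr).
\]
If $1+x\le a^{-3/10}$, then $(1+x)^{-3}\ge a^{9/10}$. Otherwise $a^{5/4}x\ge\frac12a^{19/20}$. In either case $Ca$ is at most half the sum of the two positive terms, once $R_0$ is large.
\end{proof}

\section{Real-valued height functions}\label{sec:real}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\Gamma=\RR$]
Assume $\sigma=1$, and let $q_\delta$ be the probability law on $\delta\ZZ$ proportional to $q$. Its variance tends to $1$, and it is $2K$-admissible for small $\delta$. So Theorem~\ref{thm:main} holds for $q_\delta$ with constants independent of $\delta$.

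Fix the tree. The weight $\prod q(\phi(u)-\phi(v))$ is bounded, almost everywhere continuous, and exponentially small at infinity. By convergence of Riemann sums, the lattice root laws converge weakly to the real-valued one, together with their second moments. This gives (a) and (c). The lattice root laws are unimodal, so after division by $\delta$ they converge to the limiting density at each of its continuity points. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
As $\Lambda\uparrow T$, the resistance from the root to the boundary increases to the resistance from the root to infinity. The latter is finite exactly when $T$ is transient. In that case Theorem~\ref{thm:main}(c) gives tightness. Otherwise, Theorem~\ref{thm:main}(b) shows that the probability of each bounded set tends to zero.
\end{proof}

\section{A non-monotone counterexample}\label{sec:counter}

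Let $q$ be proportional to the function $w$ on $\ZZ$ with
\[
w(\pm1)=8,\qquad w(\pm2)=2,\qquad w(\pm4)=1,
\]
and $w=0$ elsewhere. The idea is that vertices of large degree can push the height one unit further from zero in each generation.

Consider trees of depth at most $d$ which have positive total weight, and in which every non-leaf has at least two children. Let $\mathcal A_d$ be the closure of the set of their root laws, all of which are supported in $[-4d,4d]$. Let $\nu_k$ be the uniform law on $\{-k,k\}$.

\begin{claim}\label{cl:nu}
We have $\nu_k\in\mathcal A_k$ for every $k\ge0$.
\end{claim}

\begin{proof}
The trivial tree gives $\nu_0$. A star with $n$ leaves has root law proportional to $w^n$, which tends to $\nu_1$.

Suppose that $k\ge1$ and that the claim holds up to $k$. Put $g_i(x)=w(x-i)+w(x+i)$, which is proportional to $q*\nu_i$. By the tree recursion and continuity, the law proportional to $g_k^{\,n}g_{k-1}^{\,p}$ belongs to $\mathcal A_{k+1}$ for all $n,p\ge1$. We let $n\to\infty$ and then $p\to\infty$.

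If $k=1$, then $g_0$ is supported on $\{\pm1,\pm2,\pm4\}$, where $g_1$ takes the values $2,8,0$ respectively. The limit is $\nu_2$.

If $k\ge2$, then $g_k(k\pm1)=8$ and $g_k\le4$ at all other nonnegative points. The tie is broken by
\[
g_{k-1}(k+1)=2+w(2k)>w(2k-2)=g_{k-1}(k-1).
\]
The limit is $\nu_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $T_0$ be a root with two leaves. Given $T_{n-1}$, of depth $d$ and positive total weight, put $k=4d+n$. Suppose for the moment that each leaf height is weighted by $\nu_k$ instead of being pinned to zero. The total weight is still positive, since a configuration can be shifted by $k$. Every configuration of positive weight then has $|\phi(v^*)|\ge k-4d=n$.

Obtain $T_n$ by attaching at each leaf of $T_{n-1}$ a tree from Claim~\ref{cl:nu} whose root law is close to $\nu_k$. By continuity, if the approximation is good enough, then $T_n$ has positive total weight and $\PP(|\phi(v^*)|\ge n)\ge1-1/n$ on $T_n$.

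The trees $T_n$ exhaust a locally finite tree in which every vertex has at least two children. This tree contains the binary tree, so it is transient.
\end{proof}

\end{document}
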